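\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Exact non-linear zero sound in Fermi liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I construct exact finite-amplitude solutions of the collisionless Landau equation in three dimensions, keeping all the harmonics of the Fermi surface. Longitudinal zero sound is a simple wave, which generically steepens and breaks. Modes of non-zero helicity, such as transverse zero sound, need not. In any stable isotropic Fermi liquid they continue to rotating waves of permanent form, with uniform density and arbitrary phase profile. For an interaction with two Landau parameters I obtain the exact non-linear dispersion relation of the transverse wave in terms of elliptic integrals. For $F_1>6$ this wave is faster than the linear mode, can carry a purely monochromatic current, and persists up to the amplitude at which it traps quasiparticles. With trapped quasiparticles it also exists below the linear threshold $F_1=6$.
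\end{abstract}

\maketitle

A Fermi liquid supports sound even when its quasiparticles do not collide. The linearized kinetic equation describes this zero sound as an oscillation of the Fermi surface, with modes labelled by the helicity $m$ around the direction of propagation \cite{landau,baym}. The longitudinal mode, $m=0$, is well known in $^3$He. The transverse mode, $m=\pm1$, requires a strong interaction ($F_1>6$ if higher Landau parameters are neglected) and is still being searched for \cite{nguyen}.

Much less is known at finite amplitude. Castro Neto \cite{cn} pointed out that the non-linear kinetic equation is an infinite system of hyperbolic type. He truncated it to two harmonics, as is appropriate for first sound, found that a second harmonic is generated, and left the collisionless problem open. Andreev and Shevchenko \cite{andreev} calculated the leading correction to the velocity of zero sound and the growth rate of its second harmonic. More recently non-linear bosonization has been used to obtain second order response functions \cite{bosonization,barci}. These results are perturbative in the amplitude. Non-perturbative waves are known in one dimension \cite{bettelheim} and for a pure contact interaction. In the latter case plane motions obey Benney's long wave equations \cite{benney}, whose simple waves have been studied in fluid mechanics \cite{simple}. All of those waves are longitudinal.

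In this paper I obtain exact waves for a general Landau functional. I first extend the simple waves to this setting, which describes longitudinal zero sound and all its harmonics up to breaking. I then prove the main result, that zero sound of non-zero helicity has finite-amplitude forms which never break. Finally I solve the problem explicitly, up to large amplitudes, for the two-parameter interaction of Ref.~\cite{cn}. Circularly polarized waves of permanent form are familiar in magnetohydrodynamics, elasticity \cite{carroll} and plasmas \cite{sudan}, where they are a consequence of rotational symmetry \cite{freistuhler}. I use the same symmetry. What must be shown in a Fermi liquid is that a self-consistent Fermi surface exists, and to my knowledge this has not been done before.

I consider spin-symmetric motions at zero temperature, in units where the Fermi momentum, the Fermi velocity and the density of states are equal to one. Then $\int_p=\int d^3p/4\pi$, and the Fermi sphere $n_0$ has density $\rho_0=1/3$. The energy density is a functional of $\delta n=n-n_0$,
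\begin{equation}
E=\sum_{j=1}^{J}\frac{1}{j!}\int_{p_1}\cdots\int_{p_j}
f_j(\vec p_1,\dots,\vec p_j)\,\delta n(\vec p_1)\cdots\delta n(\vec p_j),
\label{energy}
\end{equation}
where $J$ is arbitrary and the kernels are smooth, symmetric and rotationally invariant. The quasiparticle energy is $\epsilon=\delta E/\delta n$ and the interaction is $f=\delta\epsilon/\delta n$. The Landau parameters $F_l$ are the Legendre coefficients of $f_2$ on the Fermi sphere. I assume that the liquid is stable, $1+F_l/(2l+1)>0$ for all $l$ \cite{baym}. For waves along $z$ the kinetic equation is
\begin{equation}
\frac{\partial n}{\partial t}
+\frac{\partial\epsilon}{\partial p_z}\frac{\partial n}{\partial z}
-\frac{\partial\epsilon}{\partial z}\frac{\partial n}{\partial p_z}=0 .
\label{kinetic}
\end{equation}

Since $\vec p_\perp$ is conserved, it is convenient to displace the Fermi surface along $z$ rather than along its normal. Let the point $\hat p=(\theta,\phi)$ of the sphere move to $\vec p_u=\hat p+u(\hat p,z,t)\hat z$. The upper and lower sheets do not cross if the gradient of $u$ on the sphere is smaller than $2/\pi$. For any function $g$ one has
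\begin{equation}
\int_p g\,\delta n=\int\frac{d\Omega}{4\pi}\cos\theta\int_0^{u(\hat p)}g(\hat p+\lambda\hat z)\,d\lambda .
\label{moments}
\end{equation}
At fixed $\vec p_\perp$ the distribution is $\Theta(p_+-p_z)-\Theta(p_--p_z)$. Each step function solves (\ref{kinetic}) if $\partial_tp_\pm+\partial_z[\epsilon(p_\pm)]=0$, where the derivative also acts on $p_\pm$. This is the contour description of plasma physics \cite{bardos}. The kinetic equation thus becomes the conservation law
\begin{equation}
\frac{\partial u}{\partial t}+\frac{\partial G(u)}{\partial z}=0,
\qquad G(u)=\epsilon(\vec p_u),
\label{law}
\end{equation}
with $\epsilon$ evaluated in the deformed sea. Eq.~(\ref{law}) involves no approximation and takes the place of the hierarchy of Ref.~\cite{cn}. By (\ref{moments}), $G$ contains no angular derivative of $u$. It is therefore a smooth map of the Banach space $C^1(S^2)$ into itself, and it commutes with rotations about $z$.

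Define the indefinite product
\begin{equation}
(w,w')=\int\frac{d\Omega}{4\pi}\cos\theta\;w\,w' .
\end{equation}
Eq.~(\ref{moments}) gives $DE(u)w=(G(u),w)$, so $G$ is the gradient of the energy. Its derivative,
\begin{equation}
M(u)w=\frac{\partial\epsilon}{\partial p_z}(\vec p_u)\,w+\delta\epsilon(\vec p_u),
\qquad
\delta\epsilon(\vec p)=\int\frac{d\Omega'}{4\pi}f(\vec p,\vec p_u^{\,\prime})\cos\theta'\,w(\hat p'),
\label{M}
\end{equation}
is symmetric with respect to this product. Write $M_0=M(0)$ and $\nu=w\cos\theta$. The eigenvalue problem $M_0w=c_0w$ is Landau's equation $c_0\nu=\cos\theta\,(1+\hat F)\nu$, where $\hat F$ is the integral operator with kernel $f_2$. An undamped mode moving to the right has $c_0>1$, and stability implies
\begin{equation}
c_0(w,w)=(w,M_0w)=\int\frac{d\Omega}{4\pi}\,\nu\,(1+\hat F)\nu>0 .
\label{positive}
\end{equation}

The operator $M_0-c_0$ is the sum of the invertible multiplication by $\cos\theta-c_0$ and a compact operator, so it is Fredholm of index zero. Its kernel $N$ is finite dimensional, and by (\ref{positive}) the product is positive definite on $N$. The space therefore splits as $N\oplus N^\perp$. By symmetry $M_0-c_0$ maps $N^\perp$ into itself. It is injective there, and hence invertible. The same is true within each of the rotational symmetry classes used below.

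I begin with longitudinal waves, for which $u$ depends only on $\theta$, and follow the classical construction of simple waves \cite{lax}. Suppose that $N$ is one dimensional in this class. The splitting allows the implicit function theorem to be applied to $M(u)w=cw$, which gives a smooth eigenvalue $c(u)$ and eigenvector $w(u)$ near $u=0$. Let $u(a)$ solve $du/da=w(u)$ with $u(0)=0$. Inserting $u(a(z,t))$ in (\ref{law}) leaves a single equation,
\begin{equation}
\frac{\partial a}{\partial t}+c(a)\frac{\partial a}{\partial z}=0,
\qquad a=a_{\rm in}\bigl(z-c(a)t\bigr).
\label{riemann}
\end{equation}
Differentiating $(M-c)w=0$ along the curve and taking the product with $w$ gives
\begin{equation}
(w,w)\frac{dc}{da}=\Bigl(w^2,\;w\frac{\partial^2\epsilon}{\partial p_z^2}+3\frac{\partial\,\delta\epsilon}{\partial p_z}\Bigr)
+\int\frac{d\Omega\,d\Omega'\,d\Omega''}{(4\pi)^3}\,\frac{\delta f}{\delta n}\,\nu\nu'\nu'' ,
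\label{slope}
\end{equation}
with all momenta on the deformed surface. At $a=0$ this is the kind of first order correction calculated in Ref.~\cite{andreev}, but (\ref{slope}) holds along the whole curve. If $c'(0)\neq0$, every small non-constant periodic profile in (\ref{riemann}) acquires an infinite slope at the time $1/\max_z[-\partial_zc(a_{\rm in}(z))]$.

The harmonics follow at once. If $a=a_0\sin\omega t$ at $z=0$, then $a=a_0\sin\psi$ with $\omega t=\psi+\omega z/c(a)$. An integration by parts gives the $j$th Fourier coefficient at any distance before breaking,
\begin{equation}
a_j(z)=\frac{ia_0}{2\pi j}\int_0^{2\pi}d\psi\,\cos\psi\,
\exp\Bigl\{ij\Bigl[\psi+\frac{\omega z}{c(a_0\sin\psi)}\Bigr]\Bigr\}.
\label{harmonics}
\end{equation}
For small $a_0$ at fixed $\sigma=\omega a_0|c'(0)|z/c_0^2<1$ this reduces to Fubini's law $|a_j|=a_0J_j(j\sigma)/j\sigma$ \cite{acoustics}.

In contrast with the equations of Ref.~\cite{cn}, no $F_1$ is needed for these effects. For $\epsilon=p^2/2+F_0\delta\rho$ with $F_0>0$, take $a=\delta\rho$, so that $w=F_0/(c-p_z)$. Then (\ref{slope}) gives
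\[
\frac{dc}{d\rho}=\frac{3F_0}{2}\,\frac{\int_pn\,(c-p_z)^{-4}}{\int_pn\,(c-p_z)^{-3}}>0 .
\]

I now turn to modes of helicity $m\neq0$. Let a bar denote the average over $\phi$. Suppose that a deformation $u$ and a number $c$ satisfy
\begin{equation}
G(u)-cu=\overline{G(u)},\qquad \bar u=0 .
\label{steady}
\end{equation}
The right hand side is unchanged by rotations about $z$, so $G-cu$ is the same function for all the rotated copies of $u$. Consequently
\begin{equation}
u\bigl(\theta,\phi-\Phi(z-ct)\bigr)
\label{wave}
\end{equation}
obeys $\partial_zG=c\,\partial_zu=-\partial_tu$. It is an exact solution of (\ref{law}) for \emph{any} smooth function $\Phi$. The choice $\Phi=k(z-ct)$ gives a circularly polarized wave. For this wave $\bar u=0$ says that the spatial average of the displacement vanishes. By (\ref{law}), this must be so if the wave is excited from rest by a plane periodic field.

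To solve (\ref{steady}) I use a variational reduction of the type introduced in Ref.~\cite{bohme}. Let $Y$ be the space of $C^1$ functions with $\bar u=0$ and period $2\pi/|m|$ in $\phi$. Let $N$ now be the kernel of $M_0-c_0$ in $Y$. It contains the real part of the given mode, and I make no assumption on its dimension. The residual $R(u,c)=G(u)-\overline{G(u)}-cu$ belongs to $Y$, vanishes at $u=0$, and is the gradient on $Y$ of
\[
L(u,c)=E(u)-\frac c2\,(u,u).
\]

Write $u=x+y$ with $x\in N$ and $y\in N^\perp$. By the implicit function theorem, the component of $R=0$ along $N^\perp$ has a smooth solution $y(x,c)$ near $x=0$, $c=c_0$. Since $(M_0-c)x\in N$, it satisfies $y=O(|x|^2)$. For this $y$ the residual lies in $N$, and so it is orthogonal to every variation of $y$. Thus $\ell(x,c)=L(x+y,c)$ obeys
\begin{equation}
D_x\ell\;\delta x=(R,\delta x),\qquad \partial_c\ell=-\tfrac12(u,u).
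\label{reduced}
\end{equation}

Put $x=re$ with $(e,e)=1$, fix a small $a>0$, and consider $\Lambda=\ell(re,c)+ca^2/2$. By (\ref{reduced}), $\Lambda$ is stationary in $r$ and $c$ when
\begin{equation}
\frac{(R,e)}{r}=c_0-c+O(r)=0,\qquad
r\Bigl[1+\frac{(y,y)}{r^2}\Bigr]^{1/2}=a .
\end{equation}
Both left hand sides are smooth through $r=0$, and their Jacobian with respect to $(r,c)$ equals one at $(0,c_0)$. As the unit sphere of $N$ is compact, they determine smooth functions $r=a+O(a^3)$ and $c=c_0+O(a)$ for all $e$ at once. After these are substituted, $\Lambda$ is a smooth function on that sphere and attains a maximum. There $r\,(R,\delta e)=0$ for every tangent vector $\delta e$, while $(R,e)=0$ by construction. Since $R\in N$, positivity gives $R=0$. This proves the main result:

\emph{If a stable liquid (\ref{energy}) has a mode of helicity $m\neq0$ and velocity $c_0>1$, then for every sufficiently small $a>0$ Eq.~(\ref{steady}) has a solution $u=ae+O(a^2)$, $c=c_0+O(a)$. Here $e$ is a normalized mode of velocity $c_0$ with period $2\pi/|m|$ in $\phi$. For every $\Phi$, Eq.~(\ref{wave}) is then an exact solution of the kinetic equation which propagates for all time without change of form.}

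If the pair $e^{\pm im\phi}$ are the only modes of velocity $c_0$, then $e$ is the given mode up to a rotation. By (\ref{moments}) the wave has density $\rho_0$ and longitudinal momentum density $(u,u)/2=a^2/2$. Any moment of $n$ of azimuthal order $j$ is a constant times $e^{ij\Phi}$. Hence density and energy are uniform, and for $|m|=1$ the transverse current is proportional to $e^{i\Phi}$. For linear $\Phi$ the current is strictly monochromatic, although $u$ in general contains every angular harmonic.

Large amplitudes can be reached for the interaction of Ref.~\cite{cn}. I continue it off the Fermi sphere as $f_2=F_0+F_1\,\vec p\cdot\vec p^{\,\prime}$, with $f_1=p^2/2$ and no higher kernels. At density $\rho_0$,
\begin{equation}
\epsilon=\frac{p^2}{2}+Ap_x+Bp_z,\qquad (A,0,B)=\frac{F_1}{3}\vec P ,
\label{model}
\end{equation}
where $\vec P$ is the mean momentum per particle and the axes are chosen so that $A>0$. The parameter $F_0$ has dropped out. The Galilean invariant continuation $f_2=F_0+F_1-F_1|\vec p-\vec p^{\,\prime}|^2/2$ only adds a uniform constant to (\ref{model}), so what follows applies to it as well.

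Let $C=c-B$ and $p_z=\cos\theta+u$. Eq.~(\ref{steady}) requires $(p_z-C)^2+2A\sin\theta\cos\phi$ to be independent of $\phi$. On the branch $p_z<C$ its solution is
\begin{equation}
p_z=C-W,\qquad W=\sqrt{h-b\cos\phi},\qquad \overline W=I,
\label{pendulum}
\end{equation}
with $b=2A\sin\theta$ and $I=C-\cos\theta$. The last relation is $\bar u=0$, and it fixes $h$. Each parallel of the Fermi surface is thus the orbit of a rotating pendulum with action $I$. As in the adiabatic theory of plasma waves \cite{dewar}, the action is the natural variable for the dispersion relation.

The average $\overline W$ increases with $h$, and it equals $2\sqrt{2b}/\pi$ on the separatrix $h=b$. So (\ref{pendulum}) defines a smooth surface provided that $x\equiv b/I^2<\pi^2/8$ for all $\theta$, that is,
\begin{equation}
C>1,\qquad A<A_c(C)=\frac{\pi^2}{16}\min_{|q|<1}\frac{(C-q)^2}{\sqrt{1-q^2}} .
\label{domain}
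\end{equation}
The minimum is attained at $q=(\sqrt{C^2+8}-C)/2$.

To find $\vec P$, apply (\ref{pendulum}) to every point $(p_\perp,\phi,q)$ of the unit ball, with $b=2Ap_\perp$ and $I=C-q$. Differentiating $\overline W=I$ gives $\partial p_z/\partial q=W^{-1}/\overline{W^{-1}}>0$. The ball is therefore mapped one to one onto the deformed sea, and the two sheets never cross. Denoting by $\langle\cdots\rangle$ the average over the ball, one finds $P_y=0$ and
\begin{equation}
P_x=\langle p_\perp\chi\rangle,\qquad
P_z=\bigl\langle I-1/\overline{W^{-1}}\bigr\rangle,\qquad
\chi=\frac{\overline{W^{-1}\cos\phi}}{\overline{W^{-1}}} .
\label{P}
\end{equation}
Here $P_z>0$, because an arithmetic mean exceeds a harmonic mean. The function $\chi$ depends only on $x$. In terms of the complete elliptic integrals of modulus $\kappa=[2b/(h+b)]^{1/2}$,
\begin{equation}
x=\frac{\pi^2\kappa^2}{8\,{\bf E}(\kappa)^2},\qquad
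\chi=\frac{2}{\kappa^2}\Bigl[1-\frac{{\bf E}(\kappa)}{{\bf K}(\kappa)}\Bigr]-1 .
\end{equation}
The longitudinal part of (\ref{model}) simply determines $c=C+F_1P_z/3$. The transverse part is the exact dispersion relation,
\begin{equation}
\frac{3}{F_1}=D(C,A)\equiv\frac1A\Bigl\langle p_\perp\,\chi\Bigl(\frac{2Ap_\perp}{(C-q)^2}\Bigr)\Bigr\rangle .
\label{dispersion}
\end{equation}

The solutions of (\ref{dispersion}) are controlled by one property: $\chi(x)/x$ increases strictly from $1/4$ to $8/\pi^2$ on $0<x<\pi^2/8$. To prove it, set $b=1$ and let primes denote derivatives with respect to $h>1$. Averaging the identity $2\partial_\phi(\sin\phi/W)=(h^2-1)W^{-3}-W$ gives
\begin{equation}
(h^2-1)\,\overline{W^{-3}}=\overline W,\qquad\mbox{or}\qquad 4(h^2-1)I''+I=0 .
\label{pf}
\end{equation}
Since $\chi=h-\overline W/\overline{W^{-1}}=h-I/(2I')$, it follows that
\begin{equation}
\chi'=\frac{2h\chi-\chi^2-1}{2(h^2-1)},\qquad
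\chi=\frac1{4h}+\frac{9}{128h^3}+\cdots\quad(h\to\infty).
\label{riccati}
\end{equation}
The Schwarz inequality $\overline W\;\overline{W^{-3}}>(\overline{W^{-1}})^2$ and (\ref{pf}) give $(h-\chi)^2>h^2-1$. Hence $2h\chi<1+\chi^2$ and $\chi'<0$, so that $0<\chi<1$.

Now $\chi/x=\chi I^2$, and
\begin{equation}
\frac{d}{dh}\ln(\chi I^2)=\frac{\chi'}{\chi}+\frac1{h-\chi}
=-\frac{Z}{2\chi(h-\chi)(h^2-1)},
\end{equation}
where $Z=h+\chi-4h^2\chi+3h\chi^2-\chi^3$. By (\ref{riccati}), $Z\simeq5/(32h)$ is positive at large $h$. At a zero of $Z$ one would have $\chi'=-\chi/(h-\chi)$, and then
\[
(h-\chi)\frac{dZ}{dh}=\chi\,(\chi^2+2h\chi-3)<2\chi\,(\chi^2-1)<0 .
\]
This is impossible at the largest zero, to the right of which $Z$ is positive. So $Z>0$ everywhere, and $\chi/x$ decreases with $h$, which means that it increases with $x$. The end values follow from $\chi=x/4+5x^3/128+\cdots$ and from $\chi\to1$ on the separatrix.

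Since $D=\langle2p_\perp^2(C-q)^{-2}\chi/x\rangle$, we have $\partial_CD<0$ and $\partial_AD>0$ for $A>0$ in the domain (\ref{domain}). Moreover $D\le(32/\pi^2)D_0$, where
\begin{equation}
D_0(C)=\Bigl\langle\frac{p_\perp^2}{2(C-q)^2}\Bigr\rangle
=\frac12+\frac32(1-C^2)\Bigl[\frac C2\ln\Bigl|\frac{1+C}{1-C}\Bigr|-1\Bigr]
\label{D0}
\end{equation}
is the value at $A=0$. It falls from $1/2$ to zero as $C$ goes from one to infinity. For $F_1>6$ the equation $D_0(s)=3/F_1$ therefore has one root $s>1$, the velocity of linear transverse sound \cite{landau}.

By the implicit function theorem, (\ref{dispersion}) has a strictly increasing solution $C(A)$ with $C(0)=s$, on a maximal interval $0\le A<A_*$. Because $\chi<1$, one has $A<F_1\langle p_\perp\rangle/3=\pi F_1/16$. The bound on $D$ keeps $C$ finite, so $C(A)$ tends to a limit $C_*>s$. If $A_*<A_c(C_*)$ the solution could be continued, and hence $A_*=A_c(C_*)$. I conclude:

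\emph{For $F_1>6$ and any $F_0$, linear transverse sound continues to a branch of exact waves (\ref{wave}), (\ref{pendulum}) with amplitudes $0<A<A_*$, where}
\begin{equation}
A_c(s)<A_*\le\frac{\pi F_1}{16}.
\label{bounds}
\end{equation}
\emph{For each $A$ the root $C$ is unique and increases with $A$, and $c>C>s$. The branch ends when a point of the Fermi surface moves with the wave.}

At this end $h=b$ on one parallel, and the Fermi surface develops a corner at $\phi=0$. For large $F_1$ one has $s^2\simeq F_1/15$. By (\ref{bounds}), the transverse momentum per particle, $3A/F_1$, then reaches at least $\pi^2/80$ of the Fermi momentum. Near threshold $A_c(s)\simeq1.34\,(s-1)^{3/2}$. At small amplitude $h=I^2+b^2/(8I^2)+\cdots$, and (\ref{P}) and (\ref{dispersion}) give
\begin{equation}
c=s+\Bigl[\frac{5}{16}\frac{\mu_2}{\mu_1}+\frac{F_1}{6}\mu_1\Bigr]A^2+O(A^4),\qquad
\mu_j=\Bigl\langle\frac{p_\perp^{2j}}{(s-q)^{3j}}\Bigr\rangle .
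\label{shift}
\end{equation}

The same solution gives the response to a drive to all orders. Add to $\epsilon$ an external term $A_{\rm ext}\,p_\perp\cos[\phi-k(z-ct)]$, and let $A$ denote the total transverse field. Only the condition of self-consistency changes, and it becomes
\begin{equation}
A_{\rm ext}=A\Bigl[1-\frac{F_1}{3}D(C,A)\Bigr].
\label{response}
\end{equation}
Throughout the domain (\ref{domain}) this steady response has no density modulation and no harmonic in the current. This is the opposite of what happens for the scalar drive of Ref.~\cite{cn}.

It remains to consider waves which violate (\ref{domain}) and trap quasiparticles. In the field of the wave $p_\perp$ and $h=(p_z-C)^2+b\cos(\phi-\Phi)$ are constants of the motion, and so is the sign of $p_z-C$ when $h>b$. Any bounded function of them solves (\ref{kinetic}) in the weak sense \cite{bgk}.

I label the passing orbits by $q=C\mp I$, with the upper sign for $p_z<C$, and fill those whose label lies in the unit ball. The labels with $|C-q|<2\sqrt{2b}/\pi$ are missing, and their measure equals that of the trapped island $h<b$. I give the island a uniform occupation, equal to the fraction of the missing labels that lie in the ball. The density is then still $\rho_0$. The mean of $\cos\phi$ over the island is
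\[
\overline{\cos\phi\,\sqrt{1-\cos\phi}}\;\Big/\;\overline{\sqrt{1-\cos\phi}}=-\frac13 .
\]
Thus (\ref{dispersion}) remains exact for all $C$ and $A$ if one sets $\chi=-1/3$ for $x\ge\pi^2/8$. The velocity is again $c=C+F_1P_z/3$.

To take the limit $A\to0$ for $0<C<1$, define the odd, bounded, continuous function $g(y)=-\int_0^y\chi(1/y'^2)\,dy'$. For passing orbits $\sqrt b\,g(I/\sqrt b)=-\overline{W\cos\phi}$, because the two sides agree on the separatrix and both have derivative $-\chi$ with respect to $I$. Hence $g(y)\simeq1/(4y)$ at large $y$, and $|g(y)|\le{\rm const}/|y|$. Integrating (\ref{dispersion}) over $q$ at fixed $p_\perp$ gives
\begin{equation}
D=3\int_{-1}^1dq\;q\,(1-q^2)^{3/4}\,\frac{g(y/\eta)}{\eta},\qquad
y=\frac{C-q}{(1-q^2)^{1/4}},\qquad\eta=\sqrt{2A},
\end{equation}
which is continuous in $C$. The variable $y$ is a smooth monotonic function of $q$, so $D=\int S(y)\,g(y/\eta)\,dy/\eta$ with $S$ smooth and integrable. Since $g$ is odd, only $S(y)-S(-y)$ contributes. Dominated convergence then yields the principal value
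\[
\lim_{A\to0}D=\frac34\,{\rm P}\!\!\int_{-1}^1\frac{q\,(1-q^2)}{C-q}\,dq ,
\]
which is the last expression in (\ref{D0}).

This function equals $-1$ at $C=0$ and $1/2$ at $C=1$, but at $C=15/16$ it is $0.6107\ldots>3/4.92$. The intermediate value theorem now shows that \emph{for $4.92<F_1<6$ and every sufficiently small $A$ there are at least two undamped transverse waves, with $0<C<1$, although the linear theory has none.} They are analogous to the undamped plasma waves of Ref.~\cite{holloway}. The number $4.92$ belongs to the uniform filling of the island, and other fillings would give other values.

All these results concern the collisionless equation. In a real liquid the wavelength must be long, and collisions, whose rate grows with the amplitude, must be slow compared with the frequency. I have also not studied the stability of the rotating waves. Their counterparts in plasmas are subject to induced scattering \cite{sagdeev}, and the same may happen here.

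For an estimate take $F_1\simeq14.3$, typical of $^3$He near the melting pressure, and neglect the higher Landau parameters. Then $s\simeq1.2$ and $A_c(s)\simeq0.12$, so the branch without trapping extends beyond a transverse momentum per particle of $0.025$ of the Fermi momentum. If the attenuation which has so far hidden transverse sound \cite{nguyen} can be overcome, the two kinds of zero sound should be easy to tell apart. A longitudinal wave builds up the harmonics (\ref{harmonics}) as it travels. The circularly polarized wave builds up none in its density or current, and reveals its non-linearity through the velocity shift (\ref{shift}).

\end{document}
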